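\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\go}{G^{(0)}}

\title[Uniqueness theorems for Steinberg algebras]{A shortest relation has one term:\\ a direct proof of the uniqueness theorems\\ for Steinberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Cuntz--Krieger and graded uniqueness theorems of Clark and Edie-Michell by one short argument, for all Hausdorff ample groupoids and all commutative unital rings. Write a nonzero homogeneous element of the kernel using as few compact open bisections as possible. Its support must then lie in every one of those bisections, and both theorems follow. The proof needs no auxiliary lemma. We also deduce the criterion for basic simplicity.
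\end{abstract}

\maketitle

\section{The theorem and its earlier proofs}

Let $R$ be a nonzero commutative unital ring, and let $A_R(G)$ be the Steinberg algebra of an ample groupoid $G$. Definitions are recalled in Section~\ref{sec:def}. We give a new proof of the two uniqueness theorems of Clark and Edie-Michell.

\begin{theorem}[{\cite[Theorems 3.2 and 3.4]{CE}}]\label{thm:main}
Let $G$ be a Hausdorff ample groupoid, and let $\pi\colon A_R(G)\to Q$ be a ring homomorphism with nonzero kernel. Suppose that either
\begin{enumerate}
\item[(a)] $G$ is effective; or
\item[(b)] $c\colon G\to\Gamma$ is a continuous cocycle into a discrete group, $G_e=c^{-1}(e)$ is effective, $Q$ is $\Gamma$-graded, and $\pi$ is graded.
\end{enumerate}
Then $\pi(a1_K)=0$ for some nonzero $a\in R$ and some nonempty compact open $K\subseteq\go$.
\end{theorem}

Versions over $\mathbb C$ are due to Clark, Farthing, Sims and Tomforde \cite{CFST} and to Brown, Clark, Farthing and Sims \cite{BCFS}. Part (a) was obtained independently by Steinberg \cite[Proposition 3.3]{St16}. There are two established methods of proof.

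\subsection*{Compression}
The proofs in \cite{BCFS,CE,St16} first produce an element of the kernel that is nonzero on $\go$. They split it into diagonal and off-diagonal parts, and remove the latter with a separate topological lemma \cite[Lemma 3.1]{BCFS}: if $G$ is effective and $H\subseteq G\setminus\go$ is compact, then every nonempty open set of units contains a nonempty open $K$ with $KHK=\emptyset$. Most of the work is in that lemma, which must deal with all the bisections in a finite cover of $H$.

Clark, Exel and Pardo \cite{CEP} instead compress around a generic unit, using second countability and a three-case analysis. The 2026 paper of Bongcawel, Cabardo and Clark \cite{BCC} follows this route for twisted algebras, assuming that such units are dense.

\subsection*{Commutators}
Beuter, Gon\c{c}alves, \"Oinert and Royer \cite[Theorem 3.4 and Proposition 5.5]{BGOR} avoid the topological lemma by working with the centraliser of the diagonal subalgebra $A_R(\go)$; see also de Castro, Gon\c{c}alves and Steinberg \cite{CGS}. This is the simplest earlier route that we know. Stripped of the language of skew inverse semigroup rings, it gives (a) as follows.
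\begin{enumerate}
\item Choose a nonzero element of the kernel that is a sum of as few functions supported on bisections as possible.
\item Translate it so that one term is diagonal, and check that it remains nonzero.
\item Show that its commutators with diagonal elements are shorter, and hence zero.
\item Prove, from effectiveness, that the diagonal is its own centraliser.
\item Cut the resulting diagonal function down to a level set.
\end{enumerate}

\subsection*{What is new}
We keep only the idea of a shortest relation, which goes back to the Dedekind--Artin proof of the independence of characters. The new observation is that \emph{the support of a shortest nonzero sum $\sum a_i1_{B_i}$ in the kernel lies in every $B_i$}. Such a sum is therefore already a scalar multiple of a single characteristic function.

The mechanism is deletion of a term rather than cancellation. Cutting by two idempotents deletes $a_i1_{B_i}$ and leaves a nonzero sum, unless every arrow of the support has the same source and range as an arrow of $B_i$. So there is no compression lemma, generic unit, commutator, centraliser theorem or preliminary move to the unit space. The $B_i$ need not be disjoint, and (b) needs no reduction to (a). What remains is one separation of a point from a compact set, one use of the definition of effectiveness, and one multiplication.

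\section{Definitions}\label{sec:def}

An \emph{ample} groupoid $G$ is an \'etale groupoid with Hausdorff unit space $\go$ and a basis of compact open bisections. A \emph{bisection} is a set on which the range and source maps $r,s$ are injective. The set $\go$ is open, and products and inverses of compact open bisections are compact open bisections.

The \emph{Steinberg algebra} $A_R(G)$ \cite{St10,CFST} is the $R$-span of the characteristic functions $1_B$ of compact open bisections, under convolution. Thus $1_B1_C=1_{BC}$. In particular, for compact open $U,V\subseteq\go$,
\begin{equation}\label{eq:cut}
(1_Uf1_V)(\gamma)=1_U(r(\gamma))\,f(\gamma)\,1_V(s(\gamma)).
\end{equation}
We write $\supp f=\{\gamma:f(\gamma)\ne0\}$. If $G$ is Hausdorff, compact open sets are clopen, so every $f\in A_R(G)$ is locally constant and $\supp f$ is compact and open. Conversely, each nonzero level set of a locally constant, compactly supported function is then a finite disjoint union of compact open bisections. So this definition agrees with the one in \cite{CE}.

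A continuous cocycle is a locally constant homomorphism $c\colon G\to\Gamma$. It partitions $G$ into the clopen sets $G_k=c^{-1}(k)$ and grades $A_R(G)$, the component of degree $k$ being spanned by the $1_B$ with $B\subseteq G_k$.

Put $\Iso(G)=\{\gamma:r(\gamma)=s(\gamma)\}$. We call $G$ \emph{effective} if every open subset of $G$ contained in $\Iso(G)$ is contained in $\go$. When $G$ is Hausdorff, $\go$ is closed, so this is the same as the condition in \cite{CE} that $\Iso(G)\setminus\go$ has empty interior.

Two arrows are \emph{parallel} if they have the same source and the same range.

\section{The proof}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Case (a) is case (b) with $\Gamma$ trivial. As $\pi$ is graded, its kernel contains the homogeneous components of each of its elements. So it contains a nonzero sum
\[
f=\sum_{i=1}^n a_i1_{B_i},
\]
with $a_i\in R$ and with the compact open bisections $B_i$ all in one $G_k$. Choose such a sum with $n$ least. Let $S=\supp f$, a nonempty open subset of $G_k$.

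\smallskip
\emph{Step 1: every $\gamma\in S$ has a parallel arrow in every $B_i$.}
Otherwise $(r(\gamma),s(\gamma))$ lies outside the compact set $(r,s)(B_i)\subseteq\go\times\go$, so it has a compact open neighbourhood $U\times V$ missing that set. Then $UB_iV=\emptyset$, and
\[
1_Uf1_V=\sum_{j\ne i}a_j1_{UB_jV}
\]
is a shorter sum in $\ker\pi$. It is nonzero at $\gamma$ by \eqref{eq:cut}, a contradiction.

\smallskip
\emph{Step 2: $S\subseteq B_i$ for every $i$.}
For $\gamma\in S$, the parallel arrow $\beta\in B_i$ is the only arrow of $B_i$ with range $r(\gamma)$. So the open set $B_i^{-1}S\subseteq G_e$ consists of these products $\beta^{-1}\gamma$, all of which lie in $\Iso(G_e)$. By effectiveness they are units, that is, $\gamma=\beta$.

\smallskip
\emph{Step 3.}
By Step 2, $f$ takes the value $a=\sum_i a_i$ on $S$, so $a\neq0$. Take a nonempty compact open $C\subseteq S$. It lies in each bisection $B_i$, so $C^{-1}B_i=s(C)$ for all $i$. Hence
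\[
a1_{s(C)}=1_{C^{-1}}f\in\ker\pi. \qedhere
\]
\end{proof}

\section{Basic simplicity}

For completeness we derive the main application in \cite{CE}. The deduction follows \cite[Section 3]{St16} and \cite[Section 4]{CE}, and we claim no novelty for it.

An ideal $I$ of $A_R(G)$ is \emph{basic} if $a1_K\in I$ implies $1_K\in I$ whenever $a\in R$ is nonzero and $K\subseteq\go$ is compact open. The algebra is \emph{basically simple} if it has no nonzero proper basic ideal. The groupoid is \emph{minimal} if every orbit $r(s^{-1}(u))$ is dense in $\go$.

\begin{theorem}[{\cite[Theorem 4.1]{CE}}]
Let $G$ be a Hausdorff ample groupoid. Then $A_R(G)$ is basically simple if and only if $G$ is effective and minimal.
\end{theorem}

\begin{proof}
Let $G$ be effective and minimal, and let $I$ be a nonzero basic ideal. Theorem~\ref{thm:main}, applied to the quotient map, gives $1_K\in I$ for a nonempty compact open $K\subseteq\go$. Every orbit meets $K$. So the open sets $L=r(BK)$, with $B$ a compact open bisection, cover $\go$, and each satisfies $1_L=1_B1_K1_{B^{-1}}\in I$. Given $g\in A_R(G)$, cover $r(\supp g)$ by finitely many of them, $L_1,\dots,L_m$. Then
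\[
(1-1_{L_1})\cdots(1-1_{L_m})\,g=0,
\]
where $(1-p)h$ means $h-ph$. The left side is congruent to $g$ modulo $I$, so $g\in I$.

Conversely, let $A_R(G)$ be basically simple, and let $O$ be any orbit. On the free $R$-module with basis $\{\delta_v:v\in O\}$, define
\[
\rho(f)\delta_v=\sum_{s(\gamma)=v}f(\gamma)\,\delta_{r(\gamma)}.
\]
The operator $\rho(1_B)$ sends $\delta_{s(\beta)}$ to $\delta_{r(\beta)}$ for $\beta\in B\cap s^{-1}(O)$, and kills the other basis vectors. Hence $\rho(1_B)\rho(1_C)=\rho(1_{BC})$, and by linearity the sums are finite and $\rho$ is a homomorphism.

For $a\ne0$ and compact open $K\subseteq\go$, we have $\rho(a1_K)=0$ if and only if $K\cap O=\emptyset$. So $\ker\rho$ is basic and proper, and is therefore zero. It follows that every nonempty $K$ meets $O$, so $G$ is minimal. If a compact open bisection $B$ lies in $\Iso(G)$, then $\rho(1_B)=\rho(1_{s(B)})$, so $B=s(B)\subseteq\go$. Thus $G$ is effective.
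\end{proof}

\section{What else the same lines prove}

In Section~\ref{sec:proof}, Steps 1 and 2 use only that the kernel is closed under $f\mapsto1_Uf1_V$. Effectiveness enters only in the last sentence of Step 2. Hausdorffness of $G$ serves only to make $S$ open. These observations give the three parts of the next statement.

\begin{prop}\label{prop:more}
Let $G$ be an ample groupoid.
\begin{enumerate}
\item[(i)] Suppose $G$ is Hausdorff and effective. For every nonzero $g\in A_R(G)$ there are compact open $U,V\subseteq\go$ such that $1_Ug1_V=a1_S\ne0$, where $a\in R$ and $S$ is a compact open bisection.
\item[(ii)] Suppose $G$ is Hausdorff. Every nonzero ideal contains a nonzero function supported in the interior of $\Iso(G)$.
\item[(iii)] Suppose $G$ is effective. If an ideal contains a function whose support has nonempty interior, then it contains some $a1_K\neq0$ with $K\subseteq\go$ compact open.
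\end{enumerate}
\end{prop}

\begin{proof}
Take $\Gamma$ trivial throughout.

(i) Choose $f$ shortest among the nonzero functions of the form $1_Ug1_V$. Cutting such a function gives another of this form, so Steps 1 and 2 apply. The compact open set $S=\supp f$ thus lies in every $B_i$, and $f=(\sum_i a_i)1_S$.

(ii) Choose $f$ shortest among the nonzero elements of the ideal. Step 1 applies, so $B_1^{-1}S$ is an open set contained in $\Iso(G)$, as in Step 2. The function $1_{B_1^{-1}}f$ is supported there. It is nonzero, since its value at $\beta^{-1}\gamma$ is $f(\gamma)$ whenever $\beta\in B_1$ is parallel to $\gamma\in S$.

(iii) Choose $f$ shortest among the elements of the ideal whose support has nonempty interior, and let $S$ be that interior. In Step 1, the function $1_Uf1_V$ is nonzero throughout the open set $USV\ni\gamma$, so minimality is still contradicted. Steps 2 and 3 are unchanged.
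\end{proof}

Part (ii) is the generalised uniqueness theorem of \cite[Theorem 3.1]{CEP} without second countability; compare \cite{CGS,BCC}. Non-Hausdorff results of the type in (iii) were proved over fields in \cite[Theorem 3.11]{CEPSS} and, without countability and assuming only topological freeness, in \cite{SS}. We include these parts to show that they require no further idea.

\end{document}
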